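\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\title[$(1,1)$ forms with subcritical Lagrangian phase]{$(1,1)$ forms with subcritical Lagrangian phase: Moving K\"ahler metrics and algebraic criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\re}{{\rm Re}}
\newcommand{\im}{{\rm Im}}
\newcommand{\hT}{\hat{\Theta}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{abstract}
We study the deformed Hermitian-Yang-Mills equation below the critical phase, allowing the K\"ahler metric to move in its class. On any compact K\"ahler manifold, and in every phase, we give a Nakai-Moishezon criterion for the existence of solutions with a one-sided curvature bound. We then prove that solvability lifts along finite maps of corank one, with no restriction on the phase or the curvature. The key point is that the degenerate linearized operator on the cover satisfies H\"ormander's condition. This gives a necessary and sufficient numerical criterion, for all classes and all phases, on a family of manifolds containing simply connected Calabi-Yau threefolds with $h^{1,1}=2,\dots,10$. On these manifolds the Collins-Jacob-Yau conjecture therefore holds in every branch, up to the choice of K\"ahler metric.
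\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a connected compact K\"ahler manifold of dimension $n\geq2$, let $A$ be a K\"ahler class, and let $B\in H^{1,1}(X,\R)$. Given a K\"ahler form $\alpha\in A$, the deformed Hermitian-Yang-Mills (dHYM) equation asks for $\omega\in B$ such that
\begin{equation}\label{eq: dHYM}
\Theta_\alpha(\omega):=\sum_{j=1}^n\arctan\lambda_j=\hT,
\end{equation}
where the $\lambda_j$ are the eigenvalues of $\omega$ with respect to $\alpha$ and $\hT$ is a constant. This is the mirror of the special Lagrangian equation \cite{LYZ}, and its study on compact K\"ahler manifolds began with Jacob-Yau \cite{JY}. For a subvariety $V\subseteq X$ set
\[
Z(V):=\int_V(A+iB)^{\dim V}.
\]
Collins-Jacob-Yau \cite[Conjecture 1.4]{CJY} conjectured that the solvability of \eqref{eq: dHYM} is decided by inequalities among the arguments of these numbers.

The supercritical range $|\hT|>(n-2)\frac\pi2$ is now well understood. Building on the estimates of \cite{CJY}, Chen \cite{Ch} and Chu-Lee-Takahashi \cite{CLT} characterized solvability by intersection numbers, and the latter proved the conjecture for projective $X$. On general K\"ahler manifolds the original inequalities have to be supplemented \cite{Zh}. For the critical phase see Fu-Yau-Zhang \cite{FYZ}, and for further numerical criteria see Fu-Li-Zhang-Zhang \cite{FLZZ}.

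In the lower branches $|\hT|<(n-2)\frac\pi2$ the level sets of the operator are not convex, and the local equation has singular solutions \cite{NV,WY,MS}. As far as we know, the subcritical solutions on compact manifolds in the literature come from symmetry \cite{JS,J,Co,COS}, from products, or from perturbation, as in the large volume limit \cite{DMS}.

The conditions in the conjecture involve $\alpha$ only through its class. We therefore regard $\alpha$ as an unknown as well. A \emph{dHYM pair} is a pair $(\alpha,\omega)\in A\times B$ of smooth forms, with $\alpha$ K\"ahler, which solves \eqref{eq: dHYM}. We call $(A,B)$ \emph{solvable} if a dHYM pair exists. In the supercritical range this is the usual notion, because solvability there does not depend on $\alpha\in A$. The metric is also allowed to vary in the coupled systems of Schlitzer-Stoppa \cite{SS} and Scarpa-Stoppa \cite{ScS}, where it is subject to a second equation.

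Our first theorem is a Nakai-Moishezon criterion which applies in every phase.

\begin{thm}\label{thm: NM}
Suppose that $e^{-i\hT}Z(X)>0$, and let $\kappa\in(-\frac\pi2,\frac\pi2)$ satisfy
\begin{equation}\label{eq: range}
0<n\kappa-\hT\leq\kappa+\frac\pi2 .
\end{equation}
Fix a K\"ahler class $H$. The following are equivalent.
\begin{enumerate}
\item[{\it (i)}] There is a dHYM pair of phase $\hT$ with $\omega<(\tan\kappa)\alpha$.
\item[{\it (ii)}] The class $A_\kappa:=(\sin\kappa) A-(\cos\kappa) B$ is K\"ahler, and for every irreducible subvariety $V\subseteq X$ of dimension $p$ and every $1\leq k\leq\min\{p,n-1\}$,
\begin{equation}\label{eq: NM}
\im\left(e^{-i(\hT-(n-k)\kappa)}\int_V(A+iB)^k\cdot H^{p-k}\right)>0 .
\end{equation}
\end{enumerate}
If $X$ is projective it suffices to check \eqref{eq: NM} for $k=p<n$. When these conditions hold, $(\alpha,\omega)\mapsto(\sin\kappa)\alpha-(\cos\kappa)\omega$ is a bijection from the pairs in {\it (i)} onto the K\"ahler forms in $A_\kappa$.
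\end{thm}

For each $\hT\in(-n\frac\pi2,n\frac\pi2)$ there is an interval of admissible $\kappa$. Setting $\kappa=\frac\pi2$ and $k=p$ in \eqref{eq: NM} gives the inequalities of \cite{CJY}. The upper bound in \eqref{eq: range} cannot be raised; see Proposition~\ref{prop: sharp}. On a projective threefold with $|\hT|<\frac\pi2$ we may take $\kappa=\frac{\hT}{2}+\frac\pi4$, and then only divisors need to be tested. Replacing $B$ by $-B$ gives the corresponding statement for lower bounds on $\omega$. One consequence is an existence theorem whose constant depends only on the dimension.

\begin{cor}\label{cor: effective}
Let $|\vartheta|<\frac\pi2$ and $0<\tau\leq\frac{1}{2n^2}\left(\frac\pi2-|\vartheta|\right)$. If the classes $B-\tan(\vartheta-\tau)A$ and $\tan(\vartheta+\tau)A-B$ are K\"ahler, then $(A,B)$ is solvable.
\end{cor}

Theorem~\ref{thm: NM} is a short deduction from \cite{CLT}, by a linear change of unknowns. It does not reach solutions which have both very positive and very negative eigenvalues, and this is the regime of the singular examples in \cite{NV,WY}. Our second theorem has no such restriction. We say that a holomorphic map $\pi$ has \emph{corank at most one} if $\dim\ker d\pi\leq1$ at every point. Cyclic covers branched along smooth divisors are examples.

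\begin{thm}\label{thm: cover}
Let $\pi:X\to Y$ be a finite surjective holomorphic map of corank at most one between connected compact K\"ahler manifolds, and let $(\alpha,\omega)$ be a dHYM pair on $Y$. Then the class $\pi^*[\alpha]$ is K\"ahler. For every K\"ahler form $\beta$ in this class and all sufficiently small $t>0$, the dHYM equation for the metric $(1-t)\pi^*\alpha+t\beta$ has a smooth solution in $\pi^*[\omega]$, with the same phase.
\end{thm}

This leads to a complete answer on a class of manifolds. Call a connected compact K\"ahler manifold \emph{elementary} if it is a surface, or has $h^{1,1}=1$, or is homogeneous under a compact connected group of biholomorphisms.

\begin{thm}\label{thm: complete}
Let $Y$ be a product of elementary manifolds, at most one of which has $b_1\neq0$, with $\dim Y\geq3$. Let $X$ be obtained from $Y$ by finitely many successive cyclic covers, each branched along a smooth ample divisor. Let $A$ be any K\"ahler class on $X$ and $B$ any class in $H^{1,1}(X,\R)$. Then $(A,B)$ is solvable if and only if $Z(X)\neq0$ and
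\begin{equation}\label{eq: divisors}
\re\,\frac{Z(D)}{Z(X)}>0\qquad\text{for every prime divisor }D\subset X .
\end{equation}
\end{thm}

Condition \eqref{eq: divisors} is the branch-free form of the inequality $\Theta_D>\Theta_X-\frac\pi2$ of \cite{CJY}, taken together with its image under $B\mapsto-B$. The theorem applies to the Calabi-Yau double covers of $S\times\PP^1$, with $S$ a del Pezzo surface. If $S$ contains a $(-1)$-curve, then both solvable and unsolvable classes occur in every subcritical phase. Theorem~\ref{thm: cover} also gives solutions on elliptic Calabi-Yau threefolds, without any local analysis at the singular fibres; see Corollary~\ref{cor: elliptic}.

These results fall short of a general solution of the subcritical problem, in two ways. They give no criterion for a prescribed metric, such as a Ricci-flat one. On a general manifold they also decide existence only under the curvature bound in Theorem~\ref{thm: NM}.

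In Section~\ref{sec: background} we fix notation and recall the necessary conditions. Section~\ref{sec: rotation} contains the proofs of Theorem~\ref{thm: NM} and Corollary~\ref{cor: effective}. In Section~\ref{sec: perturb} we show that approximate solutions of sufficiently high order can be corrected, following a strategy used by Fine \cite{F} for constant scalar curvature metrics. In Section~\ref{sec: covers} we construct such approximate solutions on branched covers and prove Theorem~\ref{thm: cover}. Theorem~\ref{thm: complete} and the examples are treated in Section~\ref{sec: stability}.

\section{Background and Notation}\label{sec: background}

Let $\alpha$ be a K\"ahler form and $\omega$ a closed real $(1,1)$ form. At a given point choose coordinates with $\alpha=\sum i\,dz^j\wedge d\bar z^j$ and $\omega=\sum\lambda_j\,i\,dz^j\wedge d\bar z^j$. Write $\vartheta_j=\arctan\lambda_j$, $\Theta=\sum\vartheta_j$ and $r=\prod(1+\lambda_j^2)^{1/2}\geq1$. Then
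\begin{equation}\label{eq: top}
(\alpha+i\omega)^n=re^{i\Theta}\alpha^n .
\end{equation}
For a real constant $\theta$ consider the closed $(n-1,n-1)$ form
\[
\Xi:=\re\left(e^{-i\theta}(\alpha+i\omega)^{n-1}\right).
\]
The derivative of $\im(e^{-i\theta}(\alpha+i\omega)^n)$ under $\omega\mapsto\omega+\ddb v$ is $n\,\Xi\wedge\ddb v$. Since $(1+i\lambda_j)^{-1}=e^{-i\vartheta_j}\cos\vartheta_j$, we have
\begin{equation}\label{eq: Xi}
n\,\Xi\wedge i\,dz^j\wedge d\bar z^k=\delta_{jk}\,r\cos\vartheta_j\cos(\Theta-\theta-\vartheta_j)\,\alpha^n .
\end{equation}
Thus $\Xi>0$ when $\Theta=\theta$. More generally, suppose that $|\lambda_j|\leq\Lambda$ for all $j$ and that $|\Theta-\theta|$ is small in terms of $\Lambda$. Then $\Xi\geq c\,\alpha^{n-1}$ for some $c=c(\Lambda)>0$.

The operator $\Theta_\alpha$ is elliptic at every $\omega$. By the strong maximum principle, \eqref{eq: dHYM} has at most one solution in $B$ for each $\alpha$. The following obstruction is well known.

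\begin{lem}\label{lem: necessary}
If $(A,B)$ is solvable, then $Z(X)\neq0$ and \eqref{eq: divisors} holds.
\end{lem}

\begin{proof}
Take $\theta=\hT$. By \eqref{eq: top} we have $e^{-i\theta}Z(X)>0$, and by \eqref{eq: Xi} we have $\re(e^{-i\theta}Z(D))=\int_D\Xi>0$.
\end{proof}

On surfaces the converse is a theorem of Collins-Jacob-Yau. We need it in the following form.

\begin{lem}\label{lem: surface}
On a compact K\"ahler surface $S$ we always have $Z(S)\neq0$. The pair $(A,B)$ is solvable if $\re(Z(\Gamma)/Z(S))>0$ for every irreducible curve $\Gamma$.
\end{lem}

\begin{proof}
We have $Z(S)=A^2-B^2+2iA\cdot B$. If $A\cdot B=0$, then $Z(S)>0$ by the Hodge index theorem. In that case the harmonic representative of $B$ is primitive, so it has phase zero.

Otherwise, after changing the sign of $B$ if necessary, $Z(S)$ has an argument $\Theta_S\in(0,\pi)$. Each $Z(\Gamma)$ has an argument $\Theta_\Gamma\in(-\frac\pi2,\frac\pi2)$, so the hypothesis says that $\Theta_\Gamma>\Theta_S-\frac\pi2$. By \cite[Proposition 8.5]{CJY}, this condition for all $\Gamma$ implies that \eqref{eq: dHYM} has a solution.
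\end{proof}

We also use two consequences of the theorem of Demailly-P\u aun \cite{DP}. A nef class whose top power has positive integral on every subvariety is K\"ahler. On a projective manifold the same holds without the nef hypothesis.

\section{Rotation and the Nakai-Moishezon criterion}\label{sec: rotation}

The idea is to prescribe a linear combination of $\alpha$ and $\omega$, in place of $\alpha$ itself. Define real forms $\xi,\gamma$ by
\begin{equation}\label{eq: rotation}
\xi-i\gamma=e^{-i\kappa}(\alpha+i\omega),
\end{equation}
so that $\gamma=(\sin\kappa)\alpha-(\cos\kappa)\omega$. This shifts all of the angles $\vartheta_j$ by the same amount, as does the Lewy-Yuan rotation for the real equation \cite{Yu}. Here, however, the coordinates on $X$ are left unchanged.

Suppose that $\gamma$ is K\"ahler, and write the eigenvalues of $\xi$ with respect to $\gamma$ as $\cot d_j$, with $d_j\in(0,\pi)$. We will use the supercritical equation
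\begin{equation}\label{eq: super}
\sum_{j=1}^n d_j=\Psi\in(0,\pi).
\end{equation}

\begin{thm}[Chu-Lee-Takahashi {\cite[Theorem 1.3 and Corollary 1.4]{CLT}}]\label{thm: CLT}
Let $\gamma$ be a K\"ahler form, $H$ a K\"ahler class, and $T\in H^{1,1}(X,\R)$. Suppose that $\int_X(T+i[\gamma])^n$ is a positive multiple of $e^{i\Psi}$, with $\Psi\in(0,\pi)$. Then \eqref{eq: super} has a smooth solution $\xi\in T$ if and only if
\begin{equation}\label{eq: CLT}
\int_V\im\left(e^{i\Psi}(T-i[\gamma])^k\right)\cdot H^{p-k}>0
\end{equation}
for every irreducible subvariety $V\subseteq X$ of dimension $p$ and every $1\leq k\leq\min\{p,n-1\}$.
\end{thm}

To compare with \cite{CLT}, note that $\im(e^{i\Psi}\bar w)=\sin\Psi\,(\re\, w-\cot\Psi\,\im\, w)$. The necessity of \eqref{eq: CLT}, with strict inequality, is elementary. Indeed $\cot d-i=e^{-id}/\sin d$, so in coordinates which make $\gamma$ the identity and $\xi$ diagonal,
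\begin{equation}\label{eq: pointwise}
\im\left(e^{i\Psi}(\xi-i\gamma)^k\right)=k!\sum_{|I|=k}\frac{\sin\left(\Psi-\sum_{j\in I}d_j\right)}{\prod_{j\in I}\sin d_j}\bigwedge_{j\in I}i\,dz^j\wedge d\bar z^j .
\end{equation}
All the coefficients are positive when $\sum_{j\in I}d_j<\Psi$ for every $I$ with $|I|=k$.

\begin{proof}[Proof of Theorem~\ref{thm: NM}]
Put $\Psi=n\kappa-\hT$, which lies in $(0,\pi)$ by \eqref{eq: range}. Define the class $T$ by $T-iA_\kappa=e^{-i\kappa}(A+iB)$. Then
\[
\int_X(T+iA_\kappa)^n=e^{in\kappa}\,\overline{Z(X)}=e^{i\Psi}|Z(X)| .
\]
Moreover $e^{i\Psi}(T-iA_\kappa)^k=e^{-i(\hT-(n-k)\kappa)}(A+iB)^k$, so \eqref{eq: CLT} is the same as \eqref{eq: NM}.

Let $(\alpha,\omega)$ be as in {\it (i)}. Then $\gamma$ is K\"ahler, and the eigenvalues of $\xi$ with respect to $\gamma$ are
\[
\frac{\cos\kappa+\lambda_j\sin\kappa}{\sin\kappa-\lambda_j\cos\kappa}=\cot(\kappa-\vartheta_j),\qquad \kappa-\vartheta_j\in(0,\pi).
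\]
Hence $\xi$ solves \eqref{eq: super}, and {\it (ii)} follows.

Conversely, assume {\it (ii)} and let $\gamma\in A_\kappa$ be any K\"ahler form. Theorem~\ref{thm: CLT} gives a solution $\xi\in T$ of \eqref{eq: super}, which is unique. Define $(\alpha,\omega)\in A\times B$ by \eqref{eq: rotation}. In the coordinates of \eqref{eq: pointwise}, the form $\alpha+i\omega$ is diagonal with entries $e^{i(\kappa-d_j)}/\sin d_j$. Since $0<d_j<\Psi\leq\kappa+\frac\pi2$, we have
\[
-\frac\pi2<\kappa-d_j<\kappa<\frac\pi2 .
\]
Therefore $\alpha$ is K\"ahler, and $\vartheta_j=\kappa-d_j<\kappa$. Summing over $j$ gives $\Theta_\alpha(\omega)=n\kappa-\Psi=\hT$. The two constructions are inverse to each other, which proves the last assertion of the theorem.

Finally, condition {\it (i)} does not involve $H$. If $X$ is projective we may take $H$ very ample. Then $V\cdot H^{p-k}$ is represented by a nonzero effective $k$-cycle, so the case $k=p$ of \eqref{eq: NM} implies the others.
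\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: effective}]
Choose K\"ahler forms $\beta_-$ and $\beta_+$ in the two given classes, in the order listed, and set
\[
\alpha=\frac{\beta_++\beta_-}{\tan(\vartheta+\tau)-\tan(\vartheta-\tau)},\qquad\omega=\beta_-+\tan(\vartheta-\tau)\,\alpha .
\]
Then $(\alpha,\omega)\in A\times B$, and every angle $\vartheta_j$ lies in $(\vartheta-\tau,\vartheta+\tau)$. Since $n\tau<\frac\pi2$, equation \eqref{eq: top} shows that $Z(X)\neq0$, with an argument $\hT\in(n\vartheta-n\tau,n\vartheta+n\tau)$.

Let $\kappa=\vartheta+(2n-1)\tau<\frac\pi2$ and $\Psi=n\kappa-\hT$. Then
\[
2n(n-1)\tau<\Psi<2n^2\tau\leq\frac\pi2-|\vartheta|<\kappa+\frac\pi2,
\]
so \eqref{eq: range} holds. The form $\gamma$ in \eqref{eq: rotation} is K\"ahler, and $0<d_j=\kappa-\vartheta_j<2n\tau$. Any sum of at most $n-1$ of the $d_j$ is therefore less than $\Psi$. Now \eqref{eq: pointwise} gives condition {\it (ii)} of Theorem~\ref{thm: NM}.
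\end{proof}

The next example shows that the range \eqref{eq: range} is optimal for this criterion.

\begin{prop}\label{prop: sharp}
Let $n\geq3$, $\kappa\in(-\frac\pi2,\frac\pi2)$ and $\varepsilon>0$. There are $X,A,B,\hT$ with $e^{-i\hT}Z(X)>0$ and
\[
\kappa+\frac\pi2<n\kappa-\hT<\kappa+\frac\pi2+\varepsilon
\]
such that condition {\it (ii)} of Theorem~\ref{thm: NM} holds, but $(A,B)$ is not solvable.
\end{prop}

\begin{proof}
Let $S$ be the blow-up of $\PP^2$ at a point, with hyperplane class $h$ and exceptional curve $E$. For small $\delta>0$ put $\psi=\kappa-\delta$ and $\phi=\frac12(\kappa-\frac\pi2)-\delta$. On $S$ take
\[
A+iB=e^{i\phi}h-ae^{i\psi}E,\qquad 0<a\ll\delta .
\]
Both $A$ and $A_\kappa=\sin(\kappa-\phi)h-a(\sin\delta) E$ are K\"ahler. As $a\to0$, the argument $\Theta_S$ of $Z(S)$ tends to $2\phi$. Hence $\Psi_S:=2\kappa-\Theta_S$ tends to $\kappa+\frac\pi2+2\delta$, which is less than $\pi$.

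The cone of curves is generated by $E$ and $h-E$. The quantity $\kappa-\arg Z(\Gamma)$ equals $\delta$ for $\Gamma=E$ and is close to $\Psi_S/2$ for $\Gamma=h-E$. Both values lie in $(0,\Psi_S)$, so Theorem~\ref{thm: CLT} solves \eqref{eq: super} on $S$.

Let $X=S\times(\PP^1)^{n-2}$, with $e^{i\psi}$ times the class of a point on each $\PP^1$, and let $\hT=\Theta_S+(n-2)\psi$. The product form solves \eqref{eq: super} with $\Psi=\Psi_S+(n-2)\delta=n\kappa-\hT$. For small $\delta$ this lies in the stated interval and is less than $\pi$, so {\it (ii)} holds. However, for $D=E\times(\PP^1)^{n-2}$ the argument of $Z(D)/Z(X)$ is close to $\psi-2\phi=\frac\pi2+\delta$. By Lemma~\ref{lem: necessary} there is no dHYM pair.
\end{proof}

\section{Correcting approximate solutions}\label{sec: perturb}

The metrics in Theorem~\ref{thm: cover} degenerate as $t\to0$, but only at a polynomial rate. If the error is a high enough power of $t$, then crude estimates for the linearized operator suffice, and convexity plays no role.

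In this section all norms are computed with a fixed K\"ahler form $\beta$, and $c,C$ denote positive constants independent of $t$. Set
\[
K=(n-1)(n+3),\qquad N=2K+2 .
\]

\begin{prop}\label{prop: perturb}
For small $t>0$, let $\alpha_t,\omega_t$ be closed real $(1,1)$ forms and let $\theta_t$ be real numbers. Suppose that:
\begin{enumerate}
\item[{\it (i)}] $\alpha_t$ and $\omega_t$ are bounded in $C^k$ for every $k$;
\item[{\it (ii)}] $\alpha_t\geq ct\beta$ and $-C\alpha_t\leq\omega_t\leq C\alpha_t$;
\item[{\it (iii)}] the function $f_t=\im\left(e^{-i\theta_t}(\alpha_t+i\omega_t)^n\right)/\beta^n$ has mean zero, and $\|f_t\|_{C^{n+1}}\leq Ct^N$;
\item[{\it (iv)}] $\Theta_{\alpha_t}(\omega_t)-\theta_t\to0$ at some fixed point of $X$ as $t\to0$.
\end{enumerate}
Then for all small $t$ there is a smooth function $v_t$ with $\Theta_{\alpha_t}(\omega_t+\ddb v_t)=\theta_t$.
\end{prop}

\begin{proof}
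By \eqref{eq: top}, {\it (ii)} and {\it (iii)}, we have $|\sin(\Theta_{\alpha_t}(\omega_t)-\theta_t)|\leq Ct^{N-n}$. Since $X$ is connected, {\it (iv)} implies that $\Theta_{\alpha_t}(\omega_t)-\theta_t\to0$ uniformly. The eigenvalues of $\omega_t$ with respect to $\alpha_t$ are bounded. Hence, by \eqref{eq: Xi}, the closed form $\Xi_t=\re(e^{-i\theta_t}(\alpha_t+i\omega_t)^{n-1})$ satisfies
\[
\Xi_t\geq c\,\alpha_t^{n-1}\geq c\,t^{n-1}\beta^{n-1}
\]
for small $t$.

Let $L_tv=n\,\Xi_t\wedge\ddb v/\beta^n$. This operator is elliptic and self-adjoint, its kernel consists of the constants, and its coefficients are bounded in every $C^k$. Integration by parts gives
\begin{equation}\label{eq: energy}
c\,t^{n-1}\|dv\|_{L^2}^2\leq-\int_Xv\,L_tv\;\beta^n .
\end{equation}
For $v$ of mean zero it follows that $\|v\|_{H^1}\leq Ct^{1-n}\|L_tv\|_{L^2}$.

Next let $P$ be a fixed real differential operator of order $k\geq1$. The commutator $[L_t,P]$ has order at most $k+1$, and its coefficients are uniformly bounded in every $C^l$. Hence
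\[
\|L_tPv\|_{H^{-1}}\leq C\left(\|L_tv\|_{H^{k-1}}+\|v\|_{H^k}\right).
\]
Apply \eqref{eq: energy} to $Pv$, and sum over a finite family of operators $P$ which computes all derivatives of order $k$. We obtain
\[
\|v\|_{H^{k+1}}\leq Ct^{1-n}\left(\|L_tv\|_{H^{k-1}}+\|v\|_{H^k}\right).
\]
By induction on $k$, the inverse of $L_t$ on functions of mean zero satisfies
\begin{equation}\label{eq: inverse}
\|L_t^{-1}g\|_{H^{n+3}}\leq Ct^{-K}\|g\|_{H^{n+1}} .
\end{equation}

Now expand
\[
\frac{\im\left(e^{-i\theta_t}(\alpha_t+i(\omega_t+\ddb v))^n\right)}{\beta^n}=f_t+L_tv+Q_t(v).
\]
By Stokes' theorem $Q_t(v)$ has mean zero. It is a polynomial in $\ddb v$ with no constant or linear term. Since $X$ has real dimension $2n$, the space $H^{n+1}$ is an algebra and embeds in $C^{0,1/2}$. So for $v,v'$ in the unit ball of $H^{n+3}$,
\[
\|Q_t(v)-Q_t(v')\|_{H^{n+1}}\leq C\left(\|v\|_{H^{n+3}}+\|v'\|_{H^{n+3}}\right)\|v-v'\|_{H^{n+3}} .
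\]

Consider the map $v\mapsto-L_t^{-1}(f_t+Q_t(v))$ on the closed ball of radius $t^{K+1}$ in the space of $H^{n+3}$ functions of mean zero. By \eqref{eq: inverse}, its values have norm at most $Ct^{-K}t^{2K+2}=Ct^{K+2}$, and its Lipschitz constant is at most $Ct$. For small $t$ it therefore has a fixed point $v_t\in C^{2,1/2}$.

By \eqref{eq: top}, the function $\Theta_{\alpha_t}(\omega_t+\ddb v_t)-\theta_t$ takes values in $\pi\mathbb Z$. It is also uniformly small, because $|\ddb v_t|_{\alpha_t}\leq Ct^K$. Hence it vanishes. Elliptic regularity shows that $v_t$ is smooth.
\end{proof}

\section{Subellipticity and the proof of Theorem~\ref{thm: cover}}\label{sec: covers}

The pullback of a dHYM pair solves the equation away from the ramification divisor, but its linearization degenerates along that divisor. The following proposition shows that the degenerate operator is still invertible on smooth functions modulo constants. This is the only place where the corank assumption is used.

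\begin{prop}\label{prop: subelliptic}
Let $\pi:X\to Y$ be as in Theorem~\ref{thm: cover}, and let $\Xi$ be a closed, strictly positive $(n-1,n-1)$ form on $Y$. For every smooth real $(n,n)$ form $g$ on $X$ with $\int_Xg=0$, there is a smooth real function $u$ on $X$ with
\[
\pi^*\Xi\wedge\ddb u=g .
\]
\end{prop}

\begin{proof}
Since $\pi^*\Xi$ is closed, the operator $u\mapsto\pi^*\Xi\wedge\ddb u$ is symmetric, and its quadratic form is $-\mathcal E$, where
\[
\mathcal E(u)=\int_X\pi^*\Xi\wedge i\,\partial u\wedge\overline\partial u .
\]
We first show that locally $\mathcal E$ is a sum of squares satisfying H\"ormander's condition.

Fix $x\in X$. As $d\pi$ has rank at least $n-1$ at $x$, there are coordinates $(z_1,\dots,z_{n-1},s)$ centered at $x$, and coordinates $w$ on $Y$, in which
\[
\pi(z,s)=(z,f(z,s)).
\]
Let $J=\partial f/\partial s$ be the Jacobian, and define holomorphic vector fields
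\[
V_j=J\frac{\partial}{\partial z_j}-\frac{\partial f}{\partial z_j}\frac{\partial}{\partial s}\quad(j<n),\qquad V_n=\frac{\partial}{\partial s}.
\]
Where $J\neq0$, the field $J^{-1}V_j$ is the lift of $\partial/\partial w_j$. The coordinate volume form of $Y$ pulls back to $|J|^2$ times that of $X$, so the factors of $J$ cancel and
\begin{equation}\label{eq: squares}
\pi^*\Xi\wedge i\,\partial u\wedge\overline\partial u=\sum_{j,k}h^{j\bar k}\,(V_ju)\,\overline{(V_ku)}\;dV .
\end{equation}
Here $dV$ is the coordinate volume form of $X$, and $(h^{j\bar k})$ is the pullback of a smooth positive definite Hermitian matrix on $Y$. By continuity, \eqref{eq: squares} also holds where $J=0$.

Taking a smooth square root of $h$ and separating real and imaginary parts, we write the right side of \eqref{eq: squares} as $\sum_{a=1}^{2n}(U_au)^2\,dV$, for smooth real vector fields $U_a$. The module $\mathcal M$ which they generate over the smooth real functions consists of the real parts of all smooth complex combinations of the $V_j$. In particular $\mathcal M$ contains $\re(\zeta\,\partial/\partial s)$ and $\re(\zeta J\,\partial/\partial z_j)$ for every $\zeta\in\mathbb C$.

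Because $\pi$ is finite, the function $s\mapsto f(0,s)$ is not constant. Hence $\partial_s^mJ(x)\neq0$ for some $m\geq0$. We have
\[
\left({\rm ad}_{\partial/\partial s}\right)^m\left(\zeta J\frac{\partial}{\partial z_j}\right)=\zeta\,(\partial_s^mJ)\frac{\partial}{\partial z_j},
\]
and the map $V\mapsto V+\overline V$ preserves brackets of holomorphic vector fields. Thus iterated brackets of elements of $\mathcal M$ span the real tangent space at $x$. The same is then true of the iterated brackets of the generators $U_a$.

By H\"ormander's theorem \cite{H}, an operator $\sum U_a^2+U_0$ whose fields $U_1,\dots,U_{2n}$ satisfy this bracket condition is hypoelliptic. In addition, for some $\varepsilon>0$ and all $u$ supported near $x$,
\[
\|u\|^2_{H^\varepsilon}\leq C\left(\sum_a\|U_au\|_{L^2}^2+\|u\|_{L^2}^2\right);
\]
see also \cite{RS}. Our operator has this form locally, so it is hypoelliptic. A partition of unity gives
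\begin{equation}\label{eq: subelliptic}
\|u\|_{H^\varepsilon}^2\leq C\left(\mathcal E(u)+\|u\|_{L^2}^2\right)\qquad\text{for all }u\in C^\infty(X).
\end{equation}

We claim that $\|u\|_{L^2}^2\leq C\mathcal E(u)$ whenever $u$ has mean zero. If not, there are functions $u_k$ of mean zero with $\|u_k\|_{L^2}=1$ and $\mathcal E(u_k)\to0$. By \eqref{eq: subelliptic} a subsequence converges in $L^2$. The form $\pi^*\Xi$ is strictly positive off the ramification divisor, whose complement is connected. So the limit is constant almost everywhere, and hence zero. This is a contradiction.

Since $\int_Xg=0$, the claim shows that $v\mapsto\int_Xvg$ is bounded by $C\mathcal E(v)^{1/2}$. The Riesz representation theorem now gives $u\in L^2$ which solves $\pi^*\Xi\wedge\ddb u=g$ in the sense of distributions. By hypoellipticity, $u$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: cover}]
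Let $\theta$ be the phase of $(\alpha,\omega)$, and write $\alpha_0=\pi^*\alpha$ and $\omega_0=\pi^*\omega$. The class $[\alpha_0]$ is nef. Since $\pi$ is finite, its top power has positive integral on every subvariety, so it is K\"ahler by \cite{DP}.

Put $\alpha_t=(1-t)\alpha_0+t\beta$. We look for an approximate solution of the form
\[
\omega_t=\omega_0+\sum_{k=1}^{N-1}t^k\,\ddb u_k .
\]
The form
\[
F(t)=\im\left(e^{-i\theta}(\alpha_t+i\omega_t)^n\right)
\]
is a polynomial in $t$, and $F(0)=0$. The classes of $\alpha_t$ and $\omega_t$ do not depend on $t$, so $\int_XF(t)=0$ for all $t$ and for every choice of the $u_k$.

Let $\Xi=\re(e^{-i\theta}(\alpha+i\omega)^{n-1})$, which is closed and strictly positive on $Y$ by \eqref{eq: Xi}. For $1\leq k\leq N-1$, the coefficient of $t^k$ in $F(t)$ is
\[
n\,\pi^*\Xi\wedge\ddb u_k+g_k,
\]
where $g_k$ is a smooth form depending only on $u_1,\dots,u_{k-1}$. This coefficient has integral zero, and so does its first term. Hence $\int_Xg_k=0$. By Proposition~\ref{prop: subelliptic} we can choose $u_1,\dots,u_{N-1}$ in turn so that all of these coefficients vanish.

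It remains to check the hypotheses of Proposition~\ref{prop: perturb}, with $\theta_t=\theta$. Conditions {\it (i)} and {\it (iii)} hold by construction. For {\it (ii)}, when $t\leq\frac12$ we have
\[
\alpha_t\geq\tfrac12\alpha_0+t\beta,\qquad\pm\omega_0\leq C\alpha_0,\qquad\pm(\omega_t-\omega_0)\leq Ct\beta .
\]
Condition {\it (iv)} holds at any point where $\pi$ is unramified. The theorem follows.
\end{proof}

\section{Stability in all phases and Calabi-Yau examples}\label{sec: stability}

By a cyclic cover of $Y$ branched along a smooth ample divisor we mean the hypersurface $\{s^d=f\}$ in the total space of an ample line bundle $\mathcal L$. Here $d\geq2$, and $f\in H^0(Y,\mathcal L^d)$ vanishes transversally. Near the ramification divisor the covering map has the form $(z,s)\mapsto(z,s^d)$, so it has corank at most one.

\begin{lem}\label{lem: Lefschetz}
Let $\pi:X\to Y$ be such a cover, with $\dim Y\geq3$. Then $\pi^*:H^{1,1}(Y,\R)\to H^{1,1}(X,\R)$ is an isomorphism which identifies the K\"ahler cones.
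\end{lem}

\begin{proof}
The ramification divisor $R=\{s=0\}$ is smooth and ample. By the Lefschetz hyperplane theorem, $H^2(X,\R)\to H^2(R,\R)$ is injective. The Galois group fixes $R$ pointwise, so it acts trivially on $H^2(X,\R)$. Hence $\pi^*$ is an isomorphism on $H^2$, and it respects the Hodge decomposition.

Pullbacks of K\"ahler classes are K\"ahler, as we saw above. Conversely, suppose that $\pi^*A$ is K\"ahler. Then $\int_WA^{\dim W}>0$ for every subvariety $W\subseteq Y$, because $W$ is the image of a subvariety of $X$ of the same dimension. Since $Y$ is projective, $A$ is K\"ahler by \cite{DP}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: complete}]
Necessity is Lemma~\ref{lem: necessary}. For sufficiency, let $\pi:X\to Y=Y_1\times\dots\times Y_m$ be the composite of the covers. By Lemma~\ref{lem: Lefschetz} and the K\"unneth formula, $(A,B)$ is the sum of the pullbacks of classes $(A_l,B_l)$ on the factors $Y_l$, with each $A_l$ K\"ahler. We claim that every $(A_l,B_l)$ is solvable.

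If $h^{1,1}(Y_l)=1$, take $\omega$ to be a multiple of $\alpha$. If $Y_l$ is homogeneous, average over the group. This produces invariant representatives, whose relative eigenvalues are constant.

If $Y_l=S$ is a surface, let $\Gamma\subset S$ be an irreducible curve. Let $D$ be its pullback to $X$, which is a nonzero effective divisor. Expanding the intersection numbers on the product gives
\[
\frac{Z(D)}{Z(X)}=\frac2n\,\frac{Z(\Gamma)}{Z(S)} .
\]
The left side has positive real part, by \eqref{eq: divisors} applied to the components of $D$. So $(A_l,B_l)$ is solvable by Lemma~\ref{lem: surface}, and the claim is proved.

The sum of dHYM pairs on the factors is a dHYM pair on $Y$. Applying Theorem~\ref{thm: cover} to each cover in turn gives a dHYM pair in $A\times B$.
\end{proof}

For example, let $S$ be a del Pezzo surface and $Y=S\times\PP^1$. The system $|-2K_Y|$ is ample and base point free, so it has a smooth member. The corresponding double cover $X$ has trivial canonical bundle, and it is simply connected by the Lefschetz theorem. By Lemma~\ref{lem: Lefschetz}, $h^{1,1}(X)=h^{1,1}(S)+1$, which takes every value from $2$ to $10$.

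Write $A+iB$ as the sum of a class on $S$ and $z$ times the class of a point of $\PP^1$, where $\re\,z>0$. The proof above shows that $(A,B)$ is solvable exactly when $\re(Z(\Gamma)/Z(S))>0$ for the finitely many generators $\Gamma$ of the cone of curves of $S$. The phase of the pair we construct is $\Theta_S+\arg z$.

Suppose that $S$ contains a $(-1)$-curve $E$. Let $h$ be the pullback of a K\"ahler class from the surface obtained by contracting $E$. For small $a>0$, the class $e^{i\phi}h-ae^{i\psi}E$ has $\Theta_S$ close to $2\phi$ and $\Theta_E=\psi$. It violates the criterion when $\phi$ is small and negative and $\psi$ is sufficiently close to $\frac\pi2$. By varying $\arg z$ we get unsolvable classes in every subcritical phase. Solvable ones are obtained by taking $B$ proportional to $A$.

Theorem~\ref{thm: cover} can also be combined with adiabatic constructions. The next proposition follows the scheme of \cite{F}.

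\begin{prop}\label{prop: bundle}
Suppose that $(A,B)$ is solvable on $Y$. Let $p:\PP(\mathcal V)\to Y$ be a projective bundle with fibre $\PP^q$, $q\geq1$, and let $\re\,z>0$. Then for all small $t>0$ the real and imaginary parts of $p^*(A+iB)+tz\,c_1(\mathcal O(1))$ form a solvable pair.
\end{prop}

\begin{proof}
Let $m=\dim Y$ and $n=m+q$. Let $M=\alpha+i\omega$ be a dHYM pair on $Y$ of phase $\theta$, with $r$ and $\Xi$ as in Section~\ref{sec: background}. Choose a closed form $\sigma\in c_1(\mathcal O(1))$ which restricts to a Fubini-Study form on each fibre. Set
\[
\alpha_t+i\omega_t=p^*(M+i\,\ddb a)+t(z\sigma+i\,\ddb b),
\]
where $a=\sum_{k=1}^{N-1}t^ka_k$ and $b=\sum_{k=1}^{N-1}t^kb_k$. The $a_k$ are real functions on $Y$, and the $b_k$ are real functions on $\PP(\mathcal V)$.

The form $t^{-q}(\alpha_t+i\omega_t)^n$ is a polynomial in $t$, with constant term $\binom nq z^q\,p^*M^m\wedge\sigma^q$. Its integral does not depend on $a$ or $b$. For small $t$ this integral has a smooth argument $\theta_t$, with $\theta_0=\theta+q\arg z$. Thus
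\[
F(t)=t^{-q}\,\im\left(e^{-i\theta_t}(\alpha_t+i\omega_t)^n\right)
\]
is smooth in $t$, has integral zero, and vanishes at $t=0$. For $1\leq k\leq N-1$ its $k$th Taylor coefficient is
\[
\binom nq|z|^q\Big(m\,p^*(\Xi\wedge\ddb a_k)\wedge\sigma^q+q\,\re(z^{-1})\,p^*(r\alpha^m)\wedge\sigma^{q-1}\wedge\ddb b_k\Big)+g_k .
\]
Here $g_k$ depends only on the earlier functions, and has integral zero. Since $\Xi$ is closed and strictly positive, we can choose $a_k$ so that the fibre integral of this coefficient vanishes. Since $\re(z^{-1})>0$, we can then remove the remainder by solving a Poisson equation for $b_k$ on each fibre.

Fix a K\"ahler form $\beta$ on $\PP(\mathcal V)$. For small $t$, the form $\alpha_t$ is uniformly equivalent to $p^*\alpha+t\beta$, and $\pm\omega_t\leq C(p^*\alpha+t\beta)$. The relative eigenvalues converge to those of the pair on $Y$, together with $q$ copies of $\im\,z/\re\,z$. So all the hypotheses of Proposition~\ref{prop: perturb} hold.
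\end{proof}

\begin{cor}\label{cor: elliptic}
Let $p:X\to S$ be a Weierstrass elliptic fibration with smooth total space over a smooth projective surface, and let $\Sigma$ be its zero section. Suppose that $(A,B)$ on $S$ satisfies $\re(Z(\Gamma)/Z(S))>0$ for every irreducible curve $\Gamma$, and let $\re\,z>0$. Then for all small $t>0$ the real and imaginary parts of $p^*(A+iB)+tz[\Sigma]$ form a solvable pair.
\end{cor}

\begin{proof}
The quotient of $X$ by the fibrewise involution is a $\PP^1$-bundle $\PP(\mathcal V)\to S$. The quotient map $\pi$ is a double cover between manifolds, so it has corank at most one. After twisting $\mathcal V$ by a line bundle, the image of $\Sigma$ has class $c_1(\mathcal O(1))$, and this class pulls back to $2[\Sigma]$. Now apply Lemma~\ref{lem: surface}, Proposition~\ref{prop: bundle} and Theorem~\ref{thm: cover}, in that order.
\end{proof}

We do not know whether Theorem~\ref{thm: cover} holds for every finite map. At a point of corank two the form $\pi^*\Xi$ vanishes, so Proposition~\ref{prop: subelliptic} fails, and one would need a nonlinear model in the directions contracted by $d\pi$.

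\end{document}
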